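\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage{sectsty}
\sectionfont{\centering}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{\large THE WEIGHT TWO AND OPPOSITE SIGN FORMULAS\\ FROM A SINGLE TRACE IDENTITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Di Scipio's adelic Bruggeman--Kuznetsov formula for $m_1m_2<0$ and adelic Petersson formula of weight two. Both are read off from one identity, in which an archimedean test function enters the spectral side through its operator trace, and the geometric side through a Fourier transform in the matrix trace. The weight two case needs no limiting argument, and the opposite sign case is obtained for a larger class of test functions.
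\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

Hu, Petrow and Young \cite{HPY}, building on Knightly and Li \cite{KLP,KLK}, used the pre-trace formula to obtain Petersson and Bruggeman--Kuznetsov (BK) formulas for families with prescribed non-archimedean components. They left aside two archimedean cases: coefficients of opposite sign, and holomorphic forms of weight two. Di Scipio \cite{DS} settled these by two separate arguments. The first evaluates a modified Zagier transform by contour shifts, and then enlarges the class of test functions through \cite[\S 8]{KLK}. The second truncates a non-integrable matrix coefficient and shows that the Maass and Eisenstein spectra disappear in the limit, using a Weyl law, a spectral gap, and bounds for Whittaker functions and Fourier coefficients. The classical proofs by Poincar\'e series also need a separate device in each case: an inversion formula of Kontorovich--Lebedev type for opposite signs (see \cite{Iw,Mo}), and Hecke's regularisation in weight two. \bigbreak

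Here both cases come from one computation. We take a Fourier coefficient of the automorphic kernel in each variable, at heights $y/m_1$ and $y/m_2$, and integrate over $y\in\R^\times$. On the spectral side this integral is the inner product of the Kirillov model, so it produces $\tr\pi_\infty(f_\infty)$, whichever weights occur in the test function $f_\infty$. On the geometric side, $y$ and the two unipotent variables are Bruhat coordinates on the real group, and the phase is the matrix trace. Once this is recorded (Theorem \ref{thm:identity}), each formula amounts to a choice of compactly supported $f_\infty$. In weight two we choose a total derivative, and the unwanted spectrum contributes exactly zero. \bigbreak

Several of these ideas have a history. Integrating over the height to reach a Fourier transform is due to Zagier in the spherical case; see \cite{Jo} and \cite[\S 7]{KLK}. That a Fourier transform in the trace links the Kuznetsov formula with characters underlies Rudnick's thesis \cite{Ru}, and was developed locally by Sakellaridis \cite{Sa}. Cogdell and Piatetski-Shapiro \cite{CPS} approached the Kuznetsov formula through the Kirillov model; see \cite{DS2} for $p$-adic analogues. Our weight two function is a pseudo-coefficient, a standard tool for the Selberg trace formula \cite{DL}, \cite[Corollary 7.5.4]{Pa}. For Paley--Wiener functions, Lemma \ref{lem:bessel} is in substance contained in \cite[\S 4.2]{DS}, with a different proof. Our contribution is the short route to the theorems.

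The main inputs are the pre-trace formula, Weil's bound, and the Kirillov models and characters of $\mathrm{PGL}_2(\R)$. Like \cite{DS}, we take the description of the non-archimedean weights from \cite{HPY}. No result of \cite{DS}, and no known case of the Petersson or BK formula, is used.

\subsection{Statement of main results}

The next three theorems contain Theorems 1.2.1--1.2.3 of \cite{DS}. Notation is collected in Section \ref{sec:notation}. Throughout, $f=\bigotimes_pf_p$ is a non-zero, locally constant, compactly supported function on $G(\A_\fin)$, of level $N$, such that
\begin{equation}\label{eq:support}
v_p(\det g)\in2\Z\qquad\text{for all $p$ and all }g\in\operatorname{supp}f_p .
\end{equation}
The function $h_\infty$ satisfies, for some $A>1/2$ and $B>2$,
\begin{equation}\label{eq:h}
h_\infty\text{ is even and holomorphic in }|\im t|\le A,\text{ and there }h_\infty(t)\ll(1+|t|)^{-B}.
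\end{equation}
In \cite{DS} the first theorem is stated for Paley--Wiener $h_\infty$, and the second for $A>13$.

\begin{theorem}[Unrefined BK formula]\label{thm:unrefined}
If $m_1,m_2\in\frac1N\Z$ and $m_1m_2<0$, then
\begin{equation}\label{eq:unrefined}
\int_{\sph}h_\infty(t_\pi)\sum_{\varphi\in\mathcal B(\pi)}a_{\pi(f)\varphi}(m_1)\overline{a_\varphi(m_2)}\,d\pi
=\sum_{c\in\Q_+}\frac{H(m_1,m_2,c)}{c}H_\infty^-\Big(\frac{4\pi\sqrt{|m_1m_2|}}{c}\Big),
\end{equation}
and both sides converge absolutely. Here
\begin{itemize}[itemsep=-0.2em]
\item $\int_\sph d\pi$ runs over the cuspidal and continuous spectrum spherical at $\infty$, see \eqref{eq:dpi}, and $t_\pi$ is the spectral parameter,
\item $\mathcal B(\pi)$ is an orthonormal basis of $\pi^{K_\infty\times K(N)}$, and $a_\varphi(m)$ is the coefficient in \eqref{eq:fourier},
\item $H(m_1,m_2,c)$ is the generalised Kloosterman sum \eqref{eq:H},
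\item $H_\infty^-(x)=\frac1\pi\int_\R K_{2it}(x)\sinh(\pi t)\,t\,h_\infty(t)\,dt$.
\end{itemize}
\end{theorem}

Discarding the terms that vanish identically gives the ranges written $\mathcal F_0(f)$, $\mathcal F_E(f)$ and $\mathcal C(f)$ in \cite{DS}. The refined formulas use two hypotheses from \cite{HPY,DS}, of which the first implies \eqref{eq:support}. \medbreak

\noindent\textbf{Geometric assumption}: $f$ is supported in $a(y)^{-1}K_\fin a(y)$ for some $y\in\Q_+$. \medbreak

\noindent\textbf{Spectral assumption}: each $f_p$ is either $[K_p:K_0(p^c)]1_{K_0(p^c)}$ with $c\ge0$, or a newform projector. The latter means that on each generic irreducible unitary representation it acts as zero or as the orthogonal projection onto the newform line.

\begin{theorem}[Refined BK formula]\label{thm:refined}
Under both assumptions, for integers $m_1,m_2$ with $m_1m_2<0$ and $(m_1m_2,N)=1$,
\[
\int_\sph p(\pi)h_\infty(t_\pi)w(\pi,f)\lambda_\pi(|m_1|)\overline{\lambda_\pi(|m_2|)}\,d\pi
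=\sum_{c\in\Q_+}\frac{H(m_1,m_2,c)}{c}H_\infty^-\Big(\frac{4\pi\sqrt{|m_1m_2|}}{c}\Big),
\]
with absolute convergence. Here $p(\pi)$ is the parity, $\lambda_\pi(m)$ the Hecke eigenvalue, and $w(\pi,f)$ the weight in \eqref{eq:weights}.
\end{theorem}

\begin{theorem}[Petersson formula]\label{thm:petersson}
Under both assumptions, for positive integers $m_1,m_2$ with $(m_1m_2,N)=1$,
\[
\sum_{\pi\in\mathcal F_2(f)}w(\pi,f)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}
=\frac{1}{4\pi}\delta_{m_1=m_2}\delta-\frac12\sum_{c\in\Q_+}\frac{H(m_1,m_2,c)}{c}J_1\Big(\frac{4\pi\sqrt{m_1m_2}}{c}\Big),
\]
with absolute convergence. Here $\mathcal F_2(f)$ consists of the cuspidal $\pi$ with $\pi_\infty\simeq\mathcal D(2)$ and $\pi(f)\ne0$, and $\delta=\prod_p\delta_p$ is given by \eqref{eq:deltap}.
\end{theorem}

\subsection{Notation and conventions}\label{sec:notation}

\emph{1.3.1 Groups:} Let $G=\mathrm{PGL}_2$, and put
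\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
We write $G^\pm$ for the component of $G(\R)$ on which $\pm\det>0$, and set $K_\infty=\{k_\theta\}$, $K_p=G(\Z_p)$, $K_\fin=\prod_pK_p$. The subgroups $K(N)$ and $K_0(N)$ are the usual ones. The level of $f$ is the least $N$ for which $f$ is bi-$K(N)$-invariant. \medbreak

\noindent\emph{1.3.2 Measures and characters:} On $G(\R)$ we use $dg=y^{-2}dx\,dy\,dk$ for $g=n(x)a(y)k$, $y\in\R^\times$. The groups $K_\infty$, $K_p$, $\Z_p$ and $\Q\backslash\A$ have volume one, and $d^\times y=dy/|y|$. Let $e(x)=e^{2\pi ix}$, and let $\psi$ be the standard character of $\Q\backslash\A$, with $\psi_\infty(x)=e(-x)$. \medbreak

\noindent\emph{1.3.3 The spectrum:} For a finite order Hecke character $\chi$, let $\pi_{it}(\chi)$ be unitarily induced from $(\chi|\cdot|^{it},\chi^{-1}|\cdot|^{-it})$. Its vectors are normed in $L^2(K_\infty K_\fin)$, and are regarded as automorphic forms through their Eisenstein series. Cusp forms are normed in $L^2(G(\Q)\backslash G(\A))$. We abbreviate
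\begin{equation}\label{eq:dpi}
\int\Phi(\pi)\,d\pi=\sum_{\pi\text{ cuspidal}}\Phi(\pi)+\frac1{4\pi}\sum_\chi\int_\R\Phi(\pi_{it}(\chi))\,dt .
\end{equation}

\section{Preliminary results}

\subsection{Coordinates on the real group}

Represent $g\in G^\pm$ by a matrix of determinant $\pm1$, and write
\[
g=\begin{pmatrix}\xi+\xi'&\eta'+\eta\\ \eta'-\eta&\xi-\xi'\end{pmatrix},\qquad z=\xi+i\eta,\quad z'=\xi'+i\eta',\qquad \det g=|z|^2-|z'|^2 .
\]
Then $z=z(g)$ is defined up to sign, $\xi$ is half the trace, and $z(k_\theta gk_{\theta'})=e^{i(\theta+\theta')}z(g)$. Sets on which $z$ is bounded are relatively compact. On $G^-$, the substitution $x=2\eta e^{-\alpha}$, $y=-e^{-2\alpha}$ gives
\begin{equation}\label{eq:iwasawa}
z(n(x)a(y))=\sinh\alpha+i\eta,\qquad y^{-2}dx\,dy=4e^{\alpha}\,d\eta\,d\alpha .
\end{equation}

\begin{lemma}\label{lem:haar}
For a function $\Phi$ on $G^\pm$ and an even function $\Psi$ on $\mathbb C$, whenever the integrals converge absolutely,
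\begin{align}
\iiint_{\R^3}\Phi\begin{pmatrix}r&(rs\mp1)/u\\u&s\end{pmatrix}\frac{dr\,ds\,du}{|u|}&=\pi\int_{G^\pm}\Phi(g)\,dg,\label{eq:bruhat}\\
\int_{G^\pm}\Psi(z(g))\,dg&=4\iint_{|z|^2>\pm1}\Psi(z)\,d\xi\,d\eta.\label{eq:plane}
\end{align}
\end{lemma}

\begin{proof}
Lebesgue measure on $M_2(\R)$, divided by $d(\det)$, is a Haar measure $\omega$ on the group $\{\det=\pm1\}$. Eliminating the upper right entry gives $\omega=dr\,ds\,du/|u|$. Lebesgue measure is also $4\,d\xi\,d\eta\,d\xi'd\eta'$, so polar coordinates in $z'$ show that $z$ pushes $\omega$ forward from $\det=\pm1$ to $4\pi\,d\xi\,d\eta$ on $|z|^2>\pm1$. The image of $\omega$ in $G(\R)$ is $C\,dg$ for some constant $C$, and it remains to see that $C=\pi$. For radial $\Psi$, \eqref{eq:iwasawa} and the symmetry $\alpha\mapsto-\alpha$ give
\[
\int_{G^-}\Psi(z(g))\,dg=4\iint\Psi(\sinh\alpha+i\eta)\cosh\alpha\,d\alpha\,d\eta=4\iint\Psi\,d\xi\,d\eta,
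\]
as required.
\end{proof}

\subsection{Local representation theory}

\emph{2.2.1 Archimedean components:} For $\pi$ in \eqref{eq:dpi} there are two possibilities. Either $\pi_\infty$ is a discrete series $\mathcal D(\kappa)$, with $\kappa\geq2$ even and weights $\pm\kappa,\pm(\kappa+2),\dots$, or it is spherical and has all even weights. Each weight occurs once. In the spherical case the weight zero vector of the induced model is
\[
v_0(n(x)a(y)k)=\sgn(y)^\epsilon|y|^{1/2+it},\qquad t=t_\pi\in\R\cup i(-\tfrac12,\tfrac12),
\]
and $a(-1)$ acts on it by the parity $p(\pi)=(-1)^\epsilon$. A bi-$K_\infty$-invariant test function $f_\infty$ kills all non-zero weights, and multiplies $v_0$ by
\begin{equation}\label{eq:eigenvalue}
\tr\pi_\infty(f_\infty)=\int_{G(\R)}f_\infty(g)v_0(g)\,dg .
\end{equation}

\noindent\emph{2.2.2 Characters:} We recall from \cite[Chapter X, \S 2]{Kn} that $\tr\pi_\infty(f_\infty)=\int f_\infty\Theta_\pi\,dg$ for $f_\infty\in C_c^\infty(G^+)$, where $\Theta_\pi$ is locally integrable on $G^+$ and depends only on $|\xi|$. On the elliptic set, where $\xi=\cos\theta$ with $0<\theta<\pi$,
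\begin{equation}\label{eq:character}
\Theta_\pi=0\quad\text{if $\pi_\infty$ is spherical},\qquad
\Theta_\pi=-\frac{\sin((\kappa-1)\theta)}{\sin\theta}\quad\text{if }\pi_\infty\simeq\mathcal D(\kappa).
\end{equation}

\subsection{Whittaker/Fourier coefficients}

The representation $\pi_\infty$ has a unique Whittaker model of moderate growth for the character $e(x)$ \cite[Theorem 5.13]{JL}. Let $W_v(y)$ be the value at $a(y)$ of the Whittaker function of $v$. The Kirillov model is unitary \cite[\S 4]{CPS}, so after scaling
\begin{equation}\label{eq:kirillov}
\int_{\R^\times}W_v(y)\overline{W_{v'}(y)}\,d^\times y=\langle v,v'\rangle .
\end{equation}
Let $v_0$ be the unit vector above, or a unit vector of weight $\kappa$ in $\mathcal D(\kappa)$. As $\int_0^\infty K_{it}(x)^2dx=\pi^2/(4\cosh\pi t)$, we may take, in the two cases,
\[
W_{v_0}(y)=2\sgn(y)^\epsilon\Big(\frac{|y|\cosh\pi t}{\pi}\Big)^{1/2}K_{it}(2\pi|y|),\qquad
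W_{v_0}(y)=1_{y>0}\Big(\frac{(4\pi y)^\kappa}{\Gamma(\kappa)}\Big)^{1/2}e^{-2\pi y}.
\]
For $\varphi=v_0\otimes\phi$ with $\phi\in\pi_\fin^{K(N)}$, and $0\ne m\in\frac1N\Z$, the classical coefficient $a_\varphi(m)$ is defined by
\begin{equation}\label{eq:fourier}
\frac1N\int_0^N\varphi(n(x)a(y))e(-mx)\,dx=\frac{a_\varphi(m)}{\sqrt{|m|}}W_{v_0}(|m|y)\qquad(y>0).
\end{equation}

For any $K_\infty$-finite $v$, the function $g\mapsto\int_{\Q\backslash\A}(v\otimes\phi)(n(x)a(1/m)g)\psi(mx)\,dx$ on $G(\R)$ is a Whittaker function for $e(x)$. Here and below the heights $a(\cdot)$ are placed at $\infty$. By uniqueness there is a linear form $\phi\mapsto b_\phi(m)$, independent of $v$, such that
\begin{equation}\label{eq:b}
\int_{\Q\backslash\A}(v\otimes\phi)(n(x)a(y/m))\psi(mx)\,dx=\frac{b_\phi(m)}{\sqrt{|m|}}W_v(y)\qquad(y\in\R^\times).
\end{equation}
Taking $v=v_0$ and the fundamental domain $[0,N)\times N\widehat\Z$, we get
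\begin{equation}\label{eq:ab}
a_{v_0\otimes\phi}(m)=\begin{cases}b_\phi(m)&\text{if }m>0,\\ p(\pi)\,b_\phi(m)&\text{if $m<0$ and $\pi_\infty$ is spherical.}\end{cases}
\end{equation}

\begin{remark}
The normalisation \eqref{eq:fourier} is that of \cite{HPY}, and is the one used in \cite[\S 4.1]{DS}. The definition printed in \cite[\S 2.3]{DS} carries an extra $\sgn(m)^\epsilon$. If that sign is kept, the integrand in \eqref{eq:unrefined} has to be multiplied by $p(\pi)$.
\end{remark}

\subsection{Kloosterman sums and local weights}

Put $w_\mu=\begin{psmallmatrix}0&-\mu\\1&0\end{psmallmatrix}$. For $c\in\Q_+$, the generalised Kloosterman sum is
\begin{equation}\label{eq:H}
H(m_1,m_2,c)=\iint_{\A_\fin^2}f\big(n(-t_1)w_{1/c^2}\,n(t_2)\big)\psi(m_1t_1-m_2t_2)\,dt_1dt_2 .
\end{equation}

\begin{lemma}\label{lem:weil}
If $m_1,m_2\in\Q^\times$, then $\sum_{c\in\Q_+}c^{-2}|H(m_1,m_2,c)|<\infty$.
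\end{lemma}

\begin{proof}
With $r=-ct_1$ and $s=ct_2$, the local factor of \eqref{eq:H} is
\[
H_p=|c|_p^{-2}\iint_{\Q_p^2}f_p\begin{pmatrix}r&(rs-1)/c\\c&s\end{pmatrix}\psi_p\Big(-\frac{m_1r+m_2s}{c}\Big)\,dr\,ds .
\]
Let $j=v_p(c)$. The matrix has determinant one, so on the support of $f_p$ its entries are bounded by some $L=L_p\ge1$. Thus $j$ is bounded below. Moreover the pairs $(r,s)$ that contribute have measure at most $L^3|c|_p$. This is trivial if $L|c|_p\ge1$. Otherwise $|rs|_p=1$, so $|r|_p\ge1/L$, and $s$ lies within $L^2|c|_p$ of $1/r$. Hence $H_p\ll_{f_p}p^{j}$.

Outside a finite set of primes independent of $c$, we have $f_p=1_{K_p}$ and $m_1,m_2\in\Z_p^\times$. There $H_p$ vanishes for $j<0$, and otherwise is a classical Kloosterman sum modulo $p^j$ with unit arguments. Weil's bound \cite[Corollary 11.12]{IK} gives $|H_p|\le(j+1)p^{j/2}$. The series is therefore bounded by a constant times $\prod_p\sum_{j\ge0}(j+1)p^{-3j/2}=\zeta(3/2)^2$.
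\end{proof}

We now recall the weights of the refined formulas from \cite[\S\S 1.2 and 4]{HPY}; these facts involve the finite places only. Suppose that both assumptions hold. Then $\pi(f)$ is the orthogonal projection onto a space $V_f$ of vectors fixed by some $K_0(M)$. Let $\mathcal B_f(\pi)$ be an orthonormal basis of the vectors $v_0\otimes\phi$ in $V_f$. For positive integers $m$ prime to $N$ we have $a_\varphi(m)=\lambda_\pi(m)a_\varphi(1)$. So, for such $m_1,m_2$,
\begin{equation}\label{eq:weights}
\sum_{\varphi\in\mathcal B_f(\pi)}a_\varphi(m_1)\overline{a_\varphi(m_2)}=w(\pi,f)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)},\qquad w(\pi,f)=\sum_{\varphi\in\mathcal B_f(\pi)}|a_\varphi(1)|^2 .
\end{equation}
Let $\widehat\mu$ be the Plancherel measure of $G(\Q_p)$. For a generic representation $\sigma$ of this group put $\mathcal L_\sigma(1)=(1-p^{-1})\sum_{j\ge0}|\lambda_\sigma(p^j)|^2p^{-j}$. According as $f_p$ is a newform projector or a multiple of $1_{K_0(p^c)}$, set
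\begin{equation}\label{eq:deltap}
\delta_p=\int_{\sigma(f_p)\ne0}\frac{d\widehat\mu(\sigma)}{\mathcal L_\sigma(1)}\qquad\text{or}\qquad\delta_p=\int\dim\sigma^{K_0(p^c)}\,d\widehat\mu(\sigma).
\end{equation}
The computation of the diagonal term in \cite[\S 4.2]{HPY} states that
\begin{equation}\label{eq:delta}
\int_{\A_\fin}f(n(t))\psi(-mt)\,dt=\prod_p\delta_p=\delta\qquad(m\in\mathbb N,\ (m,N)=1).
\end{equation}

\section{The relative trace identity}

\subsection{The pre-trace formula}

Let $f_\infty\in C_c^\infty(G(\R))$ be $K_\infty$-finite on both sides, and put $f_\A=f_\infty\otimes f$. The pre-trace formula (\cite[Theorem 2.2]{LPW}; see also \cite{GJ}) reads
\begin{equation}\label{eq:pretrace}
K(g_1,g_2):=\sum_{\gamma\in G(\Q)}f_\A(g_1^{-1}\gamma g_2)=K_{\mathrm{res}}(g_1,g_2)+\int\sum_\varphi(\pi(f_\A)\varphi)(g_1)\overline{\varphi(g_2)}\,d\pi,
\end{equation}
with absolute and locally uniform convergence. The term $K_{\mathrm{res}}$ depends only on $\det g_1$ and $\det g_2$. In the inner sum $\varphi=v\otimes\phi$, where $v$ runs over an orthonormal basis of weight vectors of $\pi_\infty$, and $\phi$ over an orthonormal basis of $\pi_\fin^{K(N)}$. Sums over $v$ and $\phi$ keep this meaning below. Define
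\begin{gather*}
S_\pi(m_1,m_2)=\sum_\phi b_{\pi(f)\phi}(m_1)\overline{b_\phi(m_2)},\qquad
\check f_\infty(x)=\frac x4\int_{G(\R)}f_\infty(g)\cos(x\xi(g))\,dg,\\
D(m_1,m_2)=\Big|\frac{m_1}{m_2}\Big|^{1/2}\int_{\A_\fin}f\begin{pmatrix}m_2&m_2t\\0&m_1\end{pmatrix}\psi(-m_2t)\,dt .
\end{gather*}

\begin{theorem}[Trace identity]\label{thm:identity}
Let $m_1,m_2\in\frac1N\Z$ be non-zero, and let $f_\infty$ as above be supported where $\det$ has the sign of $m_1m_2$. Then, with absolute convergence,
\begin{multline}\label{eq:identity}
\int\tr\pi_\infty(f_\infty)\,S_\pi(m_1,m_2)\,d\pi\\
=f_\infty(1)D(m_1,m_2)+\sum_{c\in\Q_+}\frac{H(m_1,m_2,c)}{c}\check f_\infty\Big(\frac{4\pi\sqrt{|m_1m_2|}}c\Big).
\end{multline}
\end{theorem}

We prove this by showing that both sides equal $\int_{\R^\times}I(y)\,d^\times y$, where
\[
I(y)=\sqrt{|m_1m_2|}\iint_{(\Q\backslash\A)^2}K\big(n(x_1)a(y/m_1),\,n(x_2)a(y/m_2)\big)\psi(m_1x_1-m_2x_2)\,dx_1dx_2 .
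\]

\subsection{The geometric side}\label{sec:geometric}

For fixed $y$ the sum over $\gamma$ is finite on the domain of integration, so we may unfold it along the Bruhat decomposition. \medbreak

\noindent\emph{3.2.1 First cell term:} Consider $\gamma=a(\mu)n(r)$ with $\mu\in\Q^\times$ and $r\in\Q$. The sum over $r$ unfolds the $x_2$-integral to $\A$. After putting $x_2=t+x_1/\mu$, the $x_1$-integral forces $\mu=m_2/m_1$. The archimedean factor is then $\int_\R f_\infty(n(m_2t/y))e(m_2t)\,dt$, so this cell contributes
\[
D(m_1,m_2)\,|y|\int_\R f_\infty(n(t))e(ty)\,dt
\]
to $I(y)$. This is integrable against $d^\times y$, with integral $f_\infty(1)D(m_1,m_2)$ by Fourier inversion. \medbreak

\noindent\emph{3.2.2 Second cell terms:} Every other $\gamma$ is uniquely $n(r_1)w_\mu n(r_2)$ with $\mu\in\Q^\times$, and the sums over $r_1,r_2\in\Q$ unfold both integrals to $\A$. The archimedean factor of the term $\mu$ is
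\begin{equation}\label{eq:orbital}
\sqrt{|m_1m_2|}\iint_{\R^2}f_\infty\begin{pmatrix}-m_1x_1&-m_1m_2(\mu+x_1x_2)/y\\ y&m_2x_2\end{pmatrix}e(m_2x_2-m_1x_1)\,dx_1dx_2 .
\end{equation}
The matrix has determinant $\mu m_1m_2$, so only $\mu>0$ contributes. By \eqref{eq:support} we may then assume $\mu=c^{-2}$ with $c\in\Q_+$, and the finite factor is $H(m_1,m_2,c)$.

The phase in \eqref{eq:orbital} is the trace of the matrix. Divide the matrix by $\rho=\sqrt{|m_1m_2|}/c$ to bring it to the form in \eqref{eq:bruhat}. Then $dx_1dx_2\,d^\times y=c^{-2}dr\,ds\,du/|u|$, and the exponential is $e(2\rho\xi)$. The symmetry $(r,s,u)\mapsto(-r,-s,-u)$ replaces it by $\cos(4\pi\rho\xi)$. Hence the integral of \eqref{eq:orbital} against $d^\times y$ is
\[
\frac{\pi\rho}{c}\int_{G(\R)}f_\infty(g)\cos(4\pi\rho\,\xi(g))\,dg=\frac1c\check f_\infty(4\pi\rho).
\]
With absolute values inside, the same computation gives $\pi\sqrt{|m_1m_2|}\,c^{-2}\|f_\infty\|_1$. So Lemma \ref{lem:weil} allows us to sum over $c$. Thus $I$ is integrable, and its integral is the right hand side of \eqref{eq:identity}. In particular
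\begin{equation}\label{eq:geombound}
\int_{\R^\times}I(y)\,d^\times y\ll_{f,m_1,m_2}|f_\infty(1)|+\|f_\infty\|_1 .
\end{equation}

\subsection{The spectral side}

Since $m_1\neq0$, the term $K_{\mathrm{res}}$ contributes nothing to $I(y)$. By \eqref{eq:pretrace} and \eqref{eq:b},
\begin{equation}\label{eq:Ispectral}
I(y)=\int S_\pi(m_1,m_2)\sum_vW_{\pi_\infty(f_\infty)v}(y)\overline{W_v(y)}\,d\pi .
\end{equation}
By \eqref{eq:kirillov}, the sum over $v$ has integral $\sum_v\langle\pi_\infty(f_\infty)v,v\rangle=\tr\pi_\infty(f_\infty)$. It only remains to justify integrating under $\int d\pi$. The bound needed for this follows from \eqref{eq:geombound} by the usual positivity argument. Put $P_\pi(m)=\sum_\phi|b_\phi(m)|^2$.

\begin{lemma}\label{lem:mean}
For $0\neq m\in\frac1N\Z$ and $T\ge1$, we have $\int_{\sph,\,|t_\pi|\le T}P_\pi(m)\,d\pi\ll_{m,N}T^2$.
\end{lemma}

\begin{proof}
Choose a smooth bi-$K_\infty$-invariant $\beta\ge0$ on $G^+$, with $\int\beta=1$ and $\beta\ll T^2$, supported where the hyperbolic distance from $gi$ to $i$ is at most $1/(4T)$. As $\beta(g^{-1})=\beta(g)$, its eigenvalue $\widehat\beta(t_\pi)=\int\beta(g)\im(gi)^{1/2+it_\pi}dg$ on $v_0$ is real. For $|t_\pi|\le T$ we have $|\widehat\beta(t_\pi)-1|\le e^{3/8}-1<1/2$.

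Take $f_\infty=\beta*\beta$, $f=1_{K(N)}/\mathrm{vol}\,K(N)$ and $m_1=m_2=m$. The integrand of \eqref{eq:Ispectral} is then non-negative. So Tonelli's theorem and \eqref{eq:geombound} give
\[
\int_\sph\widehat\beta(t_\pi)^2P_\pi(m)\,d\pi=\int_{\R^\times}I(y)\,d^\times y\ll\|\beta\|_\infty+1\ll T^2.\qedhere
\]
\end{proof}

By Cauchy--Schwarz, $\sum_\phi|b_{\pi(f)\phi}(m_1)b_\phi(m_2)|\le\|f\|_1(P_\pi(m_1)P_\pi(m_2))^{1/2}$. A dyadic decomposition therefore yields
\begin{equation}\label{eq:majorant}
\int_\sph(1+|t_\pi|)^{-B}\sum_\phi|b_{\pi(f)\phi}(m_1)b_\phi(m_2)|\,d\pi<\infty\qquad(B>2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Only a fixed finite set of weights occurs in \eqref{eq:Ispectral}. Spaces of holomorphic cusp forms are finite dimensional, so only finitely many non-spherical $\pi$ occur. For spherical $\pi$, the Casimir operator $\Omega$ acts by $\frac14+t_\pi^2$, and hence
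\[
\int_{\R^\times}|W_{\pi_\infty(f_\infty)v}W_v|\,d^\times y\le\|\pi_\infty(f_\infty)\|\ll\frac{\|f_\infty\|_1+\|\Omega^2f_\infty\|_1}{(1+|t_\pi|)^4}.
\]
By \eqref{eq:majorant}, Fubini's theorem applies to \eqref{eq:Ispectral}. So $\int I(y)\,d^\times y$ is the left hand side of \eqref{eq:identity}, and Section \ref{sec:geometric} completes the proof.
\end{proof}

\section{Opposite signs}

\subsection{The Bessel transform}

For $h_\infty$ as in \eqref{eq:h}, define the even function
\[
q(\alpha)=\frac1\pi\int_\R h_\infty(t)e^{2it\alpha}\,dt,\qquad\text{so that}\qquad h_\infty(t)=\int_\R q(\alpha)e^{-2it\alpha}\,d\alpha .
\]

\begin{lemma}\label{lem:bessel}
For $x>0$,
\[
H_\infty^-(x)=\frac x4\int_\R q(\alpha)\cos(x\sinh\alpha)\cosh\alpha\,d\alpha\ \ll_A\ x\int_\R|h_\infty(t+iA)|\,dt .
\]
\end{lemma}

\begin{proof}
Moving the line of integration gives $|q(\alpha)|\le e^{-2A|\alpha|}\int|h_\infty(t+iA)|\,dt$. As $2A>1$, the middle integral converges absolutely and satisfies the stated bound. As $B>2$, we have $q'(\alpha)=-\frac2\pi\int t\,h_\infty(t)\sin(2t\alpha)\,dt$. After an integration by parts, the middle expression becomes
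\[
\lim_{V\to\infty}\frac1\pi\int_\R t\,h_\infty(t)\int_0^V\sin(2t\alpha)\sin(x\sinh\alpha)\,d\alpha\,dt .
\]
The inner integral tends to $\sinh(\pi t)K_{2it}(x)$ by \cite[(10.32.7)]{NIST}. The phases $x\sinh\alpha\pm2t\alpha$ have second derivative at least $x$ for $\alpha\ge1$, so by the second derivative test the inner integral is $O(1+x^{-1/2})$, uniformly in $t$ and $V$. Dominated convergence gives the identity.
\end{proof}

\subsection{Proof of Theorems \ref{thm:unrefined} and \ref{thm:refined}}

\begin{proof}[Proof of Theorem \ref{thm:unrefined}]
Both sides of \eqref{eq:unrefined} converge absolutely, the left by \eqref{eq:majorant} and the right by Lemmas \ref{lem:weil} and \ref{lem:bessel}.

Suppose first that $q\in C_c^\infty(\R)$. As $q$ is even, $q(\alpha)=Q(\sinh^2\alpha)$ for some $Q\in C_c^\infty(\R)$. Put
\[
k(u)=-\frac1{4\pi}\int_\R Q'(u+s^2)\,ds,\qquad\text{so that}\qquad 4\int_\R k(\xi^2+\eta^2)\,d\eta=Q(\xi^2)
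\]
by polar coordinates in $(\eta,s)$. Let $f_\infty=k(|z|^2)$ on $G^-$ and $f_\infty=0$ on $G^+$. This function is smooth, compactly supported and bi-$K_\infty$-invariant, and $f_\infty(1)=0$. It acts as zero on the discrete series. For spherical $\pi$, \eqref{eq:eigenvalue} and \eqref{eq:iwasawa} give
\[
\tr\pi_\infty(f_\infty)=4p(\pi)\iint k(\sinh^2\alpha+\eta^2)e^{-2it_\pi\alpha}\,d\eta\,d\alpha=p(\pi)h_\infty(t_\pi).
\]
On the other hand, \eqref{eq:plane} and Lemma \ref{lem:bessel} give
\[
\check f_\infty(x)=\frac x4\int_\R Q(\xi^2)\cos(x\xi)\,d\xi=H_\infty^-(x).
\]
By \eqref{eq:ab}, the sum over $\mathcal B(\pi)$ in \eqref{eq:unrefined} is $p(\pi)S_\pi(m_1,m_2)$. Thus \eqref{eq:identity} is exactly \eqref{eq:unrefined}.

For general $h_\infty$, fix an even Schwartz function $\tau$ of integral one whose Fourier transform has compact support. For $R\ge1$ set
\[
h_R(t)=\int_\R h_\infty(t-s/R)\,e^{-(t-s/R)^2/R^2}\,\tau(s)\,ds .
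\]
The corresponding $q_R$ is smooth because of the Gaussian, and compactly supported because of $\tau$. In the strip $|\im t|\le A$, the function $h_R$ is even and holomorphic, tends to $h_\infty$ pointwise, and is $O((1+|t|)^{-B})$ uniformly in $R$; the last point follows from $1+|t|\le(1+|t-s/R|)(1+|s|)$. So \eqref{eq:unrefined} holds for $h_R$, and we let $R\to\infty$. The left hand side converges by \eqref{eq:majorant} and dominated convergence. The right hand side converges by Lemma \ref{lem:weil}, together with Lemma \ref{lem:bessel} applied to $h_\infty-h_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
As $\pi(f)$ projects orthogonally onto $V_f$, the inner sum in \eqref{eq:unrefined} equals $\sum_{\varphi\in\mathcal B_f(\pi)}a_\varphi(m_1)\overline{a_\varphi(m_2)}$. Let $\iota=a(-1)\in G(\Q)$, embedded diagonally. Its finite component fixes $V_f$, so for $\varphi\in\mathcal B_f(\pi)$, $x\in\R$ and $y>0$,
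\[
\varphi(n(-x)a(y))=\varphi(\iota\,n(-x)a(y))=\varphi(n(x)a(y)\iota)=p(\pi)\varphi(n(x)a(y)).
\]
Hence $a_\varphi(-m)=p(\pi)a_\varphi(m)$, and \eqref{eq:weights} gives the result.
\end{proof}

\section{The holomorphic case}

\subsection{Proof of Theorem \ref{thm:petersson}}

Fix any $\varrho\in C_c^\infty(\R)$ with $\varrho(1)=1$. Let $f_\infty=0$ on $G^-$, and on $G^+$ put
\begin{equation}\label{eq:pseudo}
f_\infty=\frac1{4\pi}\frac{\partial}{\partial\eta}\Big(\eta\,\varrho(\xi^2+\eta^2)\Big)=\frac{\varrho(|z|^2)+2\eta^2\varrho'(|z|^2)}{4\pi}.
\end{equation}
This is even in $z$, smooth and compactly supported, and $f_\infty(1)=1/(4\pi)$. It is $K_\infty$-finite on both sides because $\eta^2$ is a polynomial in $z$ and $\bar z$.

Let $\Phi$ be an even function of $\xi$ that is locally integrable on $G^+$. Apply \eqref{eq:plane} to $f_\infty\Phi$, integrating first in $\eta$. For $|\xi|>1$ the range is all of $\R$, and the integral is zero. For $|\xi|<1$ the range is $|\eta|>\sqrt{1-\xi^2}$, and only the two boundary terms remain. Therefore
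\begin{equation}\label{eq:semicircle}
\int_{G^+}f_\infty\,\Phi(\xi)\,dg=-\frac2\pi\int_{-1}^1\Phi(\xi)\sqrt{1-\xi^2}\,d\xi=-\frac2\pi\int_0^\pi\Phi(\cos\theta)\sin^2\theta\,d\theta .
\end{equation}
This one formula evaluates both sides of \eqref{eq:identity}. \medbreak

\noindent\emph{5.1.1 The spectral side:} Take $\Phi=\Theta_\pi$. By \eqref{eq:character}, $\tr\pi_\infty(f_\infty)$ vanishes for spherical $\pi_\infty$, and in particular on the continuous spectrum. On $\mathcal D(\kappa)$ it equals
\[
\frac2\pi\int_0^\pi\sin((\kappa-1)\theta)\sin\theta\,d\theta=\delta_{\kappa=2}.
\]
So the left hand side of \eqref{eq:identity} is $\sum_{\pi\in\mathcal F_2(f)}S_\pi(m_1,m_2)$. By \eqref{eq:ab} and \eqref{eq:weights}, its terms are $w(\pi,f)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}$. \medbreak

\noindent\emph{5.1.2 The geometric side:} Take $\Phi(\xi)=\cos(x\xi)$. Poisson's integral \cite[(10.9.4)]{NIST} gives
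\[
\check f_\infty(x)=-\frac{x}{2\pi}\int_0^\pi\cos(x\cos\theta)\sin^2\theta\,d\theta=-\frac12J_1(x).
\]
Finally, the diagonal entries of an upper triangular element of $a(y)^{-1}K_\fin a(y)$ have ratio in $\widehat\Z^\times$. As $m_1,m_2>0$, the geometric assumption forces $D(m_1,m_2)=0$ unless $m_1=m_2$, and in that case $D(m_1,m_2)=\delta$ by \eqref{eq:delta}. Substituting into \eqref{eq:identity} proves Theorem \ref{thm:petersson}. \qed

\end{document}
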